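\documentclass{article}

\usepackage{amssymb}
\usepackage{latexsym}

\newcommand{\ZF}{{\sf ZF}}
\newcommand{\ZFC}{{\sf ZFC}}
\newcommand{\KP}{{\sf KP}}
\newcommand{\PRA}{{\sf PRA}}
\newcommand{\sfO}{{\sf O}}
\newcommand{\sfK}{{\sf K}}
\newcommand{\Con}{\mbox{{\rm Con}}}
\newcommand{\RFN}{\mbox{{\rm RFN}}}
\newcommand{\ep}{\mathrel{\varepsilon}}
\newcommand{\vphi}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bprf}{\noindent{\bf Proof}.\hspace{2mm}}
\newcommand{\eprf}{\hspace*{\fill} $\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title{Token games and the soundness of $\ZFC$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calibrate the soundness of $\ZFC$ by one property of two-person games played with tokens on a linear order.
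The ordinals above $\omega$ with this property are the heights of the transitive models of $\ZFC$.
A finite form of it is a $\Pi^0_1$-statement equivalent to the consistency of $\ZFC$.
Other forms are equivalent to $\Sigma^0_1$-, $\Sigma^1_1$-, $\Sigma_1$- and $\Sigma_2$-soundness.
\end{abstract}

\section{Introduction}\label{sect:intro}

In \cite{liftupZF, cutelim} T. Arai measures set theories with uncountable cardinals by the ordinals whose existence they prove.
Let $T_1$ be $\KP\omega+(V=L)+(\Pi_1\mbox{-Collection})$ together with an uncountable regular ordinal.
For a theory $T$ and a class $\Phi$ of formulas, let $\RFN_\Phi(T)$ be the schema saying that
every $T$-provable numerical instance of a formula in $\Phi$ is true.
The paper \cite{cutelim} introduces a set $T(\varepsilon_{\rho_0+1})$ of ordinal terms,
and a formula $A(a)$ saying that the term $a$ has a value and that this value can be collapsed.

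\begin{theorem}[\cite{cutelim}]\label{th:arai}
Over $\KP\omega+(V=L)$, the schema $\RFN_{\Sigma_2}(T_1)$ is equivalent to
$\forall a\in T(\varepsilon_{\rho_0+1})\,A(a)$.
\end{theorem}

The ordinals in Theorem \ref{th:arai} are described by logic.
The terms contain a function symbol for each $\Delta_0$-formula, and their values are computed from Skolem hulls.
The theorem also concerns one fragment of set theory and one class of formulas.

For arithmetic one knows equivalents of soundness in which no formulas occur, such as the Paris--Harrington principle \cite{PH}.
H. Friedman \cite{Finite, Kernel} found combinatorial statements that need large cardinals,
some of them about kernels of order-invariant directed graphs.
Their strength lies above that of $\ZFC$.

In this paper we give a combinatorial property that matches $\ZFC$ exactly,
at five levels from consistency to $\Sigma_2$-soundness.
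Two tuples from a linear order have the same \textit{order type} if the same relations $<$ and $=$ hold between their entries.

\begin{definition}\label{df:game}
{\rm
\begin{enumerate}
\item
A \textit{game} $\Gamma$ consists of finitely many \textit{states} $q$, each with an arity $n(q)\geq 1$,
and, for each pair of states $q,r$, a list of order types of $(n(q)+n(r))$-tuples.
A \textit{position} on a linear order $B$ is a pair $(q,\vec{x})$ with $\vec{x}\in B^{n(q)}$.
The entries of $\vec{x}$ are its \textit{tokens}.
There is a \textit{move} from $(q,\vec{x})$ to $(r,\vec{y})$ if the order type of $\vec{x}\vec{y}$ is listed for $q,r$.

Every move is required to lower the tokens.
This means that $\vec{y}$ precedes $\vec{x}$ lexicographically when both are arranged in non-increasing order.
Here a proper initial segment precedes its extensions.

\item
A \textit{board} is a linear order with a last point $\infty$.
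A \textit{kernel} on it is a set $S$ of positions such that a position is in $S$ iff it has no move into $S$.

\item
Let $S$ be a set of positions and $\beta<\infty$.
Points $x,x'<\infty$ are \textit{twins over $\beta$} if
\[
(q,x,\vec{y})\in S\Leftrightarrow(q,x',\vec{y})\in S
\]
for every state $q$ and all $\vec{y}$ from $\{y:y<\beta\}\cup\{\infty\}$.
$S$ is \textit{recurrent} if for each $\beta<\infty$ there is a $\gamma<\infty$
such that every $x<\infty$ has a twin over $\beta$ below $\gamma$.

\item
An ordinal $\alpha$ is \textit{$\Gamma$-recurrent} if the kernel on the board $\alpha+1$ is recurrent.
\end{enumerate}
}
\end{definition}

On a well-ordered board every play ends.
The kernel is then unique, and consists of the positions that are lost for the player to move.
The ordinal $\omega$ is recurrent for every game, by the pigeonhole principle.

\begin{theorem}\label{th:ord}
An ordinal $\alpha>\omega$ is $\Gamma$-recurrent for every game $\Gamma$ iff $L_\alpha\models\ZFC$.
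\end{theorem}

The property has the following finite form.

\begin{definition}\label{df:approx}
{\rm
An \textit{$n$-approximation} for $\Gamma$ consists of finite sets
\[
\{0,1,2,3,4\}=B_0\subset B_1\subset\cdots\subset B_n\subset\mathbb{Q}\cap[0,4]
\]
and a set $S$ of positions on the board $B_n$, where $\infty=4$.
No move may lead from $S$ into $S$, and the following must hold for each $j<n$.
\begin{description}
\item[(a1)] Each position on $B_j$ outside $S$ has a move to a position on $B_{j+1}$ in $S$.
\item[(a2)] For each $x\in B_j$ with $x<1$ there is a $y\in B_{j+1}$ with $x<y<1$.
\item[(a3)] For $i=1,2$, each $x\in B_j$ with $x<4$ has a twin $x'\in B_{j+1}$ over $i$ with $x'<i+1$.
\end{description}
The approximation is \textit{standard} if each $B_j\cap[0,1)$ is an initial segment of $B_n$.

An approximation \textit{weak at $i$} is defined by letting $x'$ depend on the position.
That is, {\bf (a3)} for $i$ is replaced by the following.
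For each position $(q,x,\vec{y})$ on $B_j$ with $x<4$ and $\vec{y}$ from $[0,i)\cup\{4\}$,
there is an $x'\in B_{j+1}$ with $x'<i+1$ and $(q,x',\vec{y})\in S\Leftrightarrow(q,x,\vec{y})\in S$.
}
\end{definition}

Let $\ZF^-$ be $\ZF$ without Power set, formulated with Collection.

\begin{theorem}\label{th:fin}
$\PRA$ proves the following.
\begin{enumerate}
\item\label{th:fin1}
$\Con(\ZFC)$ holds iff every game has an $n$-approximation for every $n$.
\item\label{th:fin2}
$\RFN_{\Sigma^0_1}(\ZFC)$ holds iff every game has a standard $n$-approximation for every $n$.
\item\label{th:fin3}
In \ref{th:fin1}, approximations weak at $2$ correspond to $\Con(\ZF^-+\mbox{`$\mathcal{P}(\omega)$ exists'})$,
and approximations weak at both $1$ and $2$ correspond to $\Con(\ZF^-)$.
\end{enumerate}
\end{theorem}

The size of an approximation can be bounded in advance, so the right side of Theorem \ref{th:fin}.\ref{th:fin1} is a $\Pi^0_1$-statement.
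For each fixed bound on the number of tokens, $\ZFC$ proves it.

Call $\alpha$ \textit{$\Gamma$-stable} if for each state $q$, all $\vec{y}<\alpha$ and each ordinal $x$,
there is an $x'<\alpha$ such that $(q,x',\vec{y})$ and $(q,x,\vec{y})$ have the same winner.
Part \ref{th:inf3} of the next theorem is a counterpart of Theorem \ref{th:arai} for the whole of $\ZFC$.

\begin{theorem}\label{th:inf}
The following equivalences hold over $\KP\omega$, and \ref{th:inf3} over $\KP\omega+(V=L)$.
\begin{enumerate}
\item\label{th:inf1}
$\RFN_{\Sigma^1_1}(\ZFC)$ holds iff every game has a recurrent kernel on a countable board
in which the predecessors of some point below $\infty$ have order type $\omega$.
\item\label{th:inf2}
$\RFN_{\Sigma_1}(\ZFC)$ holds iff every game $\Gamma$ has a $\Gamma$-recurrent ordinal above $\omega$.
\item\label{th:inf3}
$\RFN_{\Sigma_2}(\ZFC+(V=L))$ holds iff every game $\Gamma$ has a $\Gamma$-recurrent and $\Gamma$-stable ordinal above $\omega$.
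\end{enumerate}
\end{theorem}

These theorems fall short of what the programme of \cite{cutelim} ultimately asks for.
They give no computable notation system for the proof-theoretic ordinal of $\ZFC$,
such as \cite{PiN} gives for second-order arithmetic.

Much of the method is borrowed.
Kernels of order-invariant graphs, their use to obtain a least element principle,
and finite towers of witnesses come from Friedman's work \cite{Finite, Kernel}.
The construction of sets by recursion on ordinals goes back to G\"odel \cite{Goedel} and Takeuti \cite{Takeuti};
see also \cite{ptMahlo} and Koepke and Koerwien \cite{KK}.
What we add is the recurrence condition, which yields Power set and Collection together,
and the rule for lowering tokens, which keeps the strength down to $\ZFC$.
We know of no published finite statement of this kind that is exact for $\ZFC$,
though we have not surveyed the many variants announced in Friedman's manuscripts.

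The paper is arranged as follows.
Section \ref{sect:rec} proves instances of the combinatorial statements in set theory.
Section \ref{sect:board} shows that kernels compute recursive definitions, even on ill-founded boards.
Section \ref{sect:red} builds models of set theory from such definitions and completes the proofs.

\section{Recurrent ordinals}\label{sect:rec}

This section contains the easy halves of the theorems.

For a position $p=(q,x_1,\ldots,x_n)$ with ordinal tokens, put $o(p)=\omega^{x_1}\#\cdots\#\omega^{x_n}$,
where $\#$ is the natural sum.
Every move lowers $o(p)$, and no move raises the largest token.
Hence $\Sigma$-recursion gives the following.

\begin{proposition}\label{prp:kernel}
$(\KP\omega)$
Each game has a unique kernel on each ordinal.
These kernels are the restrictions of one class, which is $\Delta_1$ uniformly in the game.
\end{proposition}

We now add a point $\infty$ above all the ordinals.

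\begin{lemma}\label{lem:class}
For each $k$ there is a formula which, provably in $\ZF^-$, defines a kernel $S$ on $Ord\cup\{\infty\}$
for each game whose arities are at most $k$.
Moreover $\ZF^-$ proves the following for each ordinal $\beta\geq\omega$, where $\vec{y}$ ranges over $\beta\cup\{\infty\}$.
\begin{enumerate}
\item\label{lem:class1}
There is a $\gamma$ such that for all $q,\vec{y}$ and all ordinals $x$,
some $x'<\gamma$ satisfies $(q,x',\vec{y})\in S\Leftrightarrow(q,x,\vec{y})\in S$.
\item\label{lem:class2}
If the set of all pairs $(q,\vec{y})$ has a power set, then there is a $\gamma$
such that every ordinal has a twin over $\beta$ below $\gamma$.
\end{enumerate}
The formula and the proofs are obtained primitive recursively from $k$.
\end{lemma}
\bprf
For $j=0,\ldots,k$ in turn, we define $S$ on the positions with exactly $j$ tokens on $\infty$.
A move from such a position is of one of two kinds.
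It may leave fewer than $j$ tokens on $\infty$, and there $S$ is already defined.
Or it leaves $j$ tokens on $\infty$ and lowers the others.
The moves of the second kind form a set-like well-founded relation.
So $S$ is defined on these positions by one transfinite recursion.

For \ref{lem:class1}, apply Collection to those triples of $q$, $\vec{y}$ and a truth value that are realized by some $x$.
For \ref{lem:class2}, each ordinal $x$ determines a \textit{row} $\{(q,\vec{y}):(q,x,\vec{y})\in S\}$.
The rows form a set by the hypothesis and Separation.
By Collection all of them occur below some $\gamma$.
\eprf

\begin{cor}\label{cor:prov}
$\PRA$ proves the following for all $\Gamma$ and $n$.
\begin{enumerate}
\item\label{cor:prov1}
$\ZF$ proves that $\Gamma$ has a standard $n$-approximation.
The theory $\ZF^-+\mbox{`$\mathcal{P}(\omega)$ exists'}$ proves that it has an $n$-approximation weak at $2$,
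and $\ZF^-$ proves that it has one weak at $1$ and $2$.
\item\label{cor:prov2}
$\ZF$ proves that there is a $\Gamma$-recurrent and $\Gamma$-stable ordinal above $\omega$.
\end{enumerate}
\end{cor}
\bprf
\ref{cor:prov1}.
Apply Lemma \ref{lem:class} to $\beta=\omega$ to get $\gamma_1>\omega$, and then to $\beta=\gamma_1$ to get $\gamma_2>\gamma_1$.
In each case use part \ref{lem:class2} if the theory has the required power set, and part \ref{lem:class1} otherwise.
Start from $B_0=\{0,\omega,\gamma_1,\gamma_2,\infty\}$.
Obtain $B_{j+1}$ from $B_j$ by adding finitely many witnesses for {\bf (a1)}--{\bf (a3)}
and closing the part below $\omega$ downwards.
Finally embed $B_n$ in $\mathbb{Q}\cap[0,4]$ so that $B_0$ goes to $\{0,1,2,3,4\}$.

\ref{cor:prov2}.
Represent $\infty$ by an element of $V_\omega$ that is not an ordinal.
Use the reflection theorem to find a limit ordinal $\alpha>\omega$ such that $V_\alpha$ reflects
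the definition of $S$, the statement that $S$ is a recurrent kernel,
and the formulas $\exists x\in Ord\,[(q,x,\vec{y})\in S]$ and $\exists x\in Ord\,[(q,x,\vec{y})\notin S]$.
Then $S\cap V_\alpha$ is the kernel on $\alpha\cup\{\infty\}$, and $\alpha$ is as required.
\eprf

\begin{proposition}\label{prp:bound}
Let $\Gamma$ have $s$ states, of arities at most $k$.
If it has an $n$-approximation, then it has one with $|B_{j+1}|\leq(sk+2s+2)|B_j|^k$ for all $j<n$.
The same holds for weak approximations.
\end{proposition}
\bprf
Thin out $B_1,B_2,\ldots$ in turn, keeping the preceding set and one choice of witnesses for each requirement on it.
There are at most $s|B_j|^k$ positions on $B_j$.
Each needs at most $k$ points for {\bf (a1)} and accounts for at most two points in {\bf (a3)}.
Each point needs at most one for {\bf (a2)}.
The absence of moves within $S$ and the twin relation survive the restriction of $S$.
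\eprf

Only the order type of an approximation matters.
So the existence of an $n$-approximation for $\Gamma$ is a primitive recursive property of $\Gamma$ and $n$.

\section{Recursions on boards}\label{sect:board}

In this section first-order theories of recursive definitions on a linear order are introduced.
Each finite part of such a theory is then reduced to a single game.

\subsection{Theories of recursions}

Let $\mathcal{L}$ be a language with $<$ and finitely many predicates $R_i$ of arity $1+m_i$, where $m_i\geq 1$.
For an $\mathcal{L}$-formula $\psi$, let $\psi^t$ be the result of restricting its quantifiers to the points below $t$.
A \textit{limit point} is a point that has a predecessor but no immediate predecessor.

\begin{definition}\label{df:O}
{\rm
A \textit{recursion} is a list $\vec{\vphi}$ of $\mathcal{L}$-formulas $\vphi_i(v_1,\ldots,v_{m_i})$, one for each $R_i$.
The theory $\sfO^-(\vec{\vphi})$ says that $<$ is a linear order with a limit point.
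Its further axioms are the following, for all $\mathcal{L}$-formulas $\psi$.
\begin{description}
\item[(rec)] $R_i(t,\vec{x})\leftrightarrow\vec{x}<t\land\vphi_i^t(\vec{x})$.
\item[(min)] $\exists x\,\psi(x,\vec{y})\to\exists x[\psi(x,\vec{y})\land\forall z<x\,\lnot\psi(z,\vec{y})]$.
\item[(col)] $\forall\beta\exists\gamma\forall\vec{y}<\beta[\exists x\,\psi(x,\vec{y})\to\exists x<\gamma\,\psi(x,\vec{y})]$.
\end{description}
The theory $\sfO(\vec{\vphi})$ has in addition the axioms
\begin{description}
\item[(twin)] $\forall\beta\exists\gamma\forall x\exists x'<\gamma\forall\vec{y}<\beta[\psi(x,\vec{y})\leftrightarrow\psi(x',\vec{y})]$.
\end{description}
Let $\lambda$ be the least limit point.
The theory $\sfO^{\omega}(\vec{\vphi})$ extends $\sfO^-(\vec{\vphi})$ by {\bf (twin)} for $\beta=\lambda$ only.
}
\end{definition}

Clearly {\bf (twin)} implies {\bf (col)}.
By {\bf (min)} there is a least point $0$.
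There is no last point, by {\bf (col)} for the formula `$x$ is the last point'.

\subsection{Games for recursions}

\begin{lemma}\label{lem:code}
From a recursion $\vec{\vphi}$ and a finite set $\Phi$ of formulas one can compute a game $\Gamma$ with the following property.
Let $S$ be a kernel of $\Gamma$ on any board $B$, and let $A=B\setminus\{\infty\}$.
Then there are relations $R_i$, defined from $S$ without quantifiers, such that:
\begin{enumerate}
\item\label{lem:code1}
{\bf (rec)} holds for all $t\in B$;
\item\label{lem:code2}
each $\psi\in\Phi$ has a state $q_\psi$ such that for $\vec{x}$ from $A$,
\[
A\models\psi(\vec{x})\Leftrightarrow(q_\psi,\vec{x},\infty,\ldots,\infty)\in S;
\]
\item\label{lem:code3}
{\bf (min)} holds in $A$ for each $\psi\in\Phi$, with respect to its first variable.
\end{enumerate}
These facts have first-order derivations from the defining property of a kernel, obtained primitive recursively.
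\end{lemma}
\bprf
Up to logical equivalence, every formula is built from the literals
$v_a<v_b$, $v_a=v_b$ and $\lnot R_i(v_a,v_{b_1},\ldots,v_{b_{m_i}})$
by the two operations $\lnot(\psi_0\lor\psi_1)$ and $\lnot\exists v_a\psi_0$.
We use only such formulas, and write $\lnot\psi$ for $\lnot(\psi\lor\psi)$.
Let $\Psi$ be a finite set that contains each $\vphi_i$, contains $\lnot\psi$ for each $\psi\in\Phi$,
and is closed under passing to the constituents of the two operations.
Let $v_1,\ldots,v_d$ include all its variables.
Every formula in $\Psi$ is regarded as a formula in $v_1,\ldots,v_d$.

Let $w(\psi)$ be the length of $\psi$.
For each $\psi\in\Psi$ introduce a state $q_\psi$ of arity $d+w(\psi)$.
For $\vec{x}=x_1,\ldots,x_d<t$ write
\[
\la\psi,\vec{x},t\ra=(q_\psi,\vec{x},t,\ldots,t).
\]
For a tuple $\vec{z}$ of length at most $d$, let $\vec{z}^{\,+}$ be its extension to length $d$ by copies of its first entry.
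Introduce also a state $e$ of arity $1$ with no moves, so that its positions are in $S$.
The moves from $\la\psi,\vec{x},t\ra$ are as follows.
\medskip

\noindent
{\bf Case 1}. $\psi$ is $v_a<v_b$ or $v_a=v_b$.
If $\psi$ is false of $\vec{x}$, there is a move to $(e,x_1)$.
Otherwise there is no move.
\medskip

\noindent
{\bf Case 2}. $\psi$ is $\lnot R_i(v_a,v_{b_1},\ldots,v_{b_{m_i}})$.
Let $\vec{z}=x_{b_1},\ldots,x_{b_{m_i}}$.
If $\vec{z}<x_a$, there is a move to $\la\vphi_i,\vec{z}^{\,+},x_a\ra$.
Otherwise there is no move.
\medskip

\noindent
{\bf Case 3}. $\psi$ is $\lnot(\psi_0\lor\psi_1)$.
The moves lead to $\la\psi_0,\vec{x},t\ra$ and $\la\psi_1,\vec{x},t\ra$.
\medskip

\noindent
{\bf Case 4}. $\psi$ is $\lnot\exists v_a\psi_0$.
The moves lead to the positions $\la\psi_0,\vec{x}',t\ra$,
where $\vec{x}'$ results from $\vec{x}$ by replacing $x_a$ with any point below $t$.
\medskip

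Finally, for each $\psi\in\Phi$ introduce a state $m_\psi$ of arity $d+w(\lnot\psi)+1$.
For $\vec{x}<t$, the position $(m_\psi,\vec{x},t,\ldots,t)$ has a move to $\la\lnot\psi,\vec{x},t\ra$.
It also has a move to $(m_\psi,z,x_2,\ldots,x_d,t,\ldots,t)$ for each $z<x_1$.
There are no other moves.

These rules depend only on order types.
In the last rule one token is lowered and the others stay.
In all the other rules the number of tokens on the highest point $t$ decreases.
So $\Gamma$ is a game.

Define $R_i(t,\vec{z})$ to hold iff $\vec{z}<t$ and $\la\vphi_i,\vec{z}^{\,+},t\ra\in S$.
Then for $\psi\in\Psi$, $t\in B$ and $\vec{x}<t$,
\begin{equation}\label{eq:truth}
\la\psi,\vec{x},t\ra\in S\Leftrightarrow\psi^t(\vec{x}).
\end{equation}
This follows by induction on $\psi$.
In each case it is the defining property of a kernel, combined in Case 2 with the definition of $R_i$.
No induction on the board is used.
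Taking $\psi=\vphi_i$ gives \ref{lem:code1}, and taking $t=\infty$ gives \ref{lem:code2}.

For \ref{lem:code3}, fix $\vec{y}$ and let $N(x)$ mean $(m_\psi,x,\vec{y},\infty,\ldots,\infty)\in S$.
By (\ref{eq:truth}),
\[
N(x)\Leftrightarrow\psi(x,\vec{y})\land\lnot\exists z<x\,N(z).
\]
So whenever $\psi(x,\vec{y})$ holds, there is a $z\leq x$ with $N(z)$.
Such a $z$ satisfies $\psi$.
If a smaller point satisfied $\psi$, then $N$ would hold somewhere below $z$, which is impossible.
\eprf

For a game $\Gamma$, let $\sfK_\Gamma$ be the following universal theory.
Its language has $<$, constants $0,\ldots,4$, a predicate for each state, and Skolem functions.
Its axioms say that $<$ is a linear order with $0<1<2<3<4$ and last point $4$,
that no move leads from $S$ into $S$, and that the Skolem functions give witnesses for {\bf (a1)}--{\bf (a3)}.
Here all the sets $B_j$ are replaced by the whole universe.
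In particular $\sfK_\Gamma$ proves that $S$ is a kernel and that $1$ is a limit point.
Let $\sfK^{\omega}_\Gamma$ be the version weak at $2$, and $\sfK^-_\Gamma$ the version weak at $1$ and $2$.

\begin{cor}\label{cor:code}
From a finite part $\sfO_0$ of $\sfO(\vec{\vphi})$ one can compute a game $\Gamma$ such that the following hold,
with the relations $R_i$ of Lemma \ref{lem:code}.
\begin{enumerate}
\item\label{cor:code1}
If $S$ is a recurrent kernel on a board with a limit point below $\infty$, then $A\models\sfO_0$.
\item\label{cor:code2}
$\sfK_\Gamma$ proves $A\models\sfO_0$.
\end{enumerate}
Part \ref{cor:code2} holds also for $\sfO^{\omega}$ with $\sfK^{\omega}_\Gamma$, and for $\sfO^-$ with $\sfK^-_\Gamma$.
\end{cor}
\bprf
Put into $\Phi$ the formulas $\psi$ of the instances of the schemata in $\sfO_0$.
Then {\bf (rec)} and {\bf (min)} hold.
It suffices to check {\bf (col)} and {\bf (twin)} for points $\beta$ that have a predecessor.
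That predecessor serves as a value for any unused variables.
By Lemma \ref{lem:code}.\ref{lem:code2}, twins over $\beta$ agree on $\psi(\cdot,\vec{y})$ for all $\vec{y}<\beta$.
This proves \ref{cor:code1}.

For \ref{cor:code2}, let $\theta(\beta)$ say that the given instance of {\bf (col)} or {\bf (twin)} fails at $\beta$.
This formula has no other free variable. Put it into $\Phi$ as well.
Suppose that $\theta(\beta)$ holds for some $\beta$.
By {\bf (a3)} for $i=1$, even in its weak form, it holds for some $\beta<2$.
But for such a $\beta$ we can take $\gamma=3$, by {\bf (a3)} for $i=2$.
The weak form suffices for {\bf (col)}, and the full form gives {\bf (twin)}.
This is a contradiction.

Finally $\lambda\leq 1$.
So the full form of {\bf (a3)} for $i=1$ gives {\bf (twin)} for $\beta=\lambda$, with $\gamma=2$.
\eprf

\section{Reductions of set theory to games}\label{sect:red}

In this section finite parts of set theory are interpreted in theories of recursions, and the theorems are deduced.

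\subsection{Sets on a board}\label{subsec:sets}

We take as axioms of $\ZF^-$ Extensionality, Foundation, Pairing, Union, Infinity, Separation and Collection.
Pairing, Union, Collection and Power set are stated as asserting a set that includes the required elements.

Fix a finite part $Z_0$ of $\ZF$.
Let $\sigma_1(y,\vec{p}),\ldots,\sigma_r(y,\vec{p})$ be the formulas of its Separation axioms.
We may assume that they are prenex, with the same parameters $\vec{p}$ and with quantified variables $z_1,\ldots,z_h$ in this order.

The recursion has four predicates.
$C(t,\vec{u})$ says that $t$ codes the tuple $\vec{u}$.
$E(t,y)$ says that $y$ is listed as an element of $t$.
$Q(t,x)$ says that $t$ denotes the same set as the earlier point $x$.
$H(t,\beta)$ gives a lower bound $\beta$ on the rank of $t$.
Put
\[
x\approx y:\Leftrightarrow x=y\lor Q(x,y)\lor Q(y,x),
\qquad
x\ep y:\Leftrightarrow\exists z[E(y,z)\land z\approx x].
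\]
For a formula $\sigma$ of set theory, $\sigma^*$ results from replacing $=$ and $\in$ by $\approx$ and $\ep$.
Let $\sigma_l^{\vec{\delta}}$ result from $\sigma_l^*$ by restricting each quantifier on $z_j$ to $z_j<\delta_j$.
For the tuple of variables $\vec{u}=(b_0,\ldots,b_r,a,\vec{p},\delta_1,\ldots,\delta_h)$ put
\[
\chi(y,\vec{u}):\Leftrightarrow y<b_0\lor\bigvee_{l=1}^{r}\bigl[y<b_l\land y\ep a\land\sigma_l^{\vec{\delta}}(y,\vec{p})\bigr].
\]
Order the tuples of this length first by their maxima and then lexicographically, and call the order $<^*$.
The recursion $\vec{\vphi}$ consists of the following formulas.
\begin{eqnarray*}
\vphi_C(\vec{u})&:\Leftrightarrow&\mbox{`there is a limit point'}\land\lnot\exists s\,C(s,\vec{u})\land\forall\vec{u}'<^*\vec{u}\,\exists s\,C(s,\vec{u}'),
\\
\vphi_E(y)&:\Leftrightarrow&\forall\vec{u}[\vphi_C(\vec{u})\to\chi(y,\vec{u})],
\\
\vphi_Q(x)&:\Leftrightarrow&\forall y[\vphi_E(y)\to y\ep x]\land\forall z[E(x,z)\to\exists y(\vphi_E(y)\land y\approx z)],
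\\
\vphi_H(\beta)&:\Leftrightarrow&\forall\beta'<\beta\,\exists y[\vphi_E(y)\land H(y,\beta')].
\end{eqnarray*}

By {\bf (rec)}, $E(y,z)$ implies $z<y$.
So $\ep$ and $\chi$ keep their meaning in any initial segment that contains their arguments.
Each point $t$ codes at most one tuple.
If it codes $\vec{u}$, then $\vec{u}<t$, and $E(t,y)\leftrightarrow\chi(y,\vec{u})$ for all $y$.
If it codes none, then $E(t,y)\leftrightarrow y<t$.
The latter is the case for all $t\leq\lambda$.

\begin{lemma}\label{lem:basic}
$\sfO^-(\vec{\vphi})$ proves the following.
\begin{enumerate}
\item\label{lem:basic1}
$\approx$ is an equivalence relation respected by $\ep$.
Moreover $x\approx y$ iff $x$ and $y$ have the same $\ep$-elements.
\item\label{lem:basic2}
Every tuple $\vec{u}$ has a code.
In particular, for each $\delta$ there is a $t>\delta$ with $\forall y[E(t,y)\leftrightarrow y<\delta]$.
\item\label{lem:basic3}
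$\forall\beta\exists t\,H(t,\beta)$.
\end{enumerate}
\end{lemma}
\bprf
\ref{lem:basic1}.
The relation $\approx$ is reflexive and symmetric by definition.
From {\bf (rec)} for $Q$ we obtain, for all $x$ and $y$,
\begin{equation}\label{eq:eq}
x\approx y\leftrightarrow\forall z[E(x,z)\to z\ep y]\land\forall z[E(y,z)\to z\ep x].
\end{equation}
If transitivity fails, use {\bf (min)} to choose a counterexample $x\approx y\approx z$ with least maximum.
Given $E(x,a)$, (\ref{eq:eq}) gives $b,c$ with $E(y,b)$, $E(z,c)$ and $a\approx b\approx c$.
These points have a smaller maximum, so $a\approx c$, and hence $a\ep z$.
The same argument applies with $x$ and $z$ exchanged.
So $x\approx z$ by (\ref{eq:eq}), a contradiction.
Transitivity shows that $\ep$ respects $\approx$ on the left.
The remaining claims then follow from (\ref{eq:eq}).

\ref{lem:basic2}.
Otherwise, finitely many applications of {\bf (min)} give a $<^*$-least tuple $\vec{u}$ without a code.
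Choose $\beta>\vec{u}$.
Every $\vec{u}'<^*\vec{u}$ lies below $\beta$, so by {\bf (col)} these tuples all have codes below some $\gamma$.
Any $t$ above $\beta$, $\gamma$ and $\lambda$ then satisfies $\vphi_C^t(\vec{u})$, and so codes $\vec{u}$.
For the second claim take $b_0=\delta$ and $b_1=\cdots=b_r=0$.

\ref{lem:basic3}.
Let $\beta$ be a least counterexample.
By {\bf (col)} there is a $\delta\geq\beta$ such that $\forall\beta'<\beta\,\exists y<\delta\,H(y,\beta')$.
The point $t$ given by \ref{lem:basic2} for $\delta$ satisfies $H(t,\beta)$.
\eprf

\begin{lemma}\label{lem:interp}
$\sfO(\vec{\vphi})$ proves $\sigma^*$ for each axiom $\sigma$ of $Z_0$.
If $Z_0\subset\ZF^-$, then $\sfO^-(\vec{\vphi})$ suffices.
If $Z_0\subset\ZF^-+\mbox{`$\mathcal{P}(\omega)$ exists'}$, then $\sfO^{\omega}(\vec{\vphi})$ suffices.
The proofs are obtained primitive recursively.
\end{lemma}
\bprf
By Lemma \ref{lem:basic}.\ref{lem:basic1}, the equality axioms and Extensionality hold.
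In particular every formula $\sigma^*$ respects $\approx$.
We use repeatedly that each $\ep$-element of $a$ is $\approx$ to a point below $a$.
\medskip

\noindent
{\bf Case 1}. Foundation.
If $a$ has an element, let $x$ be the least point with $x\ep a$.
An element of both $x$ and $a$ would be $\approx$ to a smaller such point.
\medskip

\noindent
{\bf Case 2}. Pairing and Union.
Apply Lemma \ref{lem:basic}.\ref{lem:basic2} to any $\delta$ above the given points.
\medskip

\noindent
{\bf Case 3}. Infinity.
The point $0$ has no elements.
Each $x<\lambda$ has an immediate successor $x'<\lambda$, and the elements of $x'$ are, up to $\approx$, the points $y\leq x$.
So $x'$ denotes $x\cup\{x\}$, and $\lambda$ denotes an inductive set.
By {\bf (min)}, every $x<\lambda$ belongs to every inductive set.
Hence $\lambda$ denotes $\omega$.
\medskip

\noindent
{\bf Case 4}. Collection.
Suppose that $\forall x\ep a\,\exists y\,\sigma^*(x,y,\vec{p})$.
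Apply {\bf (col)} with a $\beta$ above $a$ and $\vec{p}$.
This gives a $\gamma$ below which every $x<a$ with $x\ep a$ has a witness.
Then so does every $x\ep a$.
Apply Lemma \ref{lem:basic}.\ref{lem:basic2} to $\gamma$.
\medskip

\noindent
{\bf Case 5}. Separation for $\sigma_l$.
Given $a$ and $\vec{p}$, choose $\delta_0$ above them.
For $j=1,\ldots,h$, use {\bf (col)} to choose $\delta_j\geq\delta_{j-1}$ with the following property.
For arguments below $\delta_{j-1}$, if the quantifier on $z_j$ in $\sigma_l^*$ is existential and has a witness,
or is universal and has a counterexample, then there is one below $\delta_j$.
Working outwards from the matrix, we obtain
$\sigma_l^*(y,\vec{p})\leftrightarrow\sigma_l^{\vec{\delta}}(y,\vec{p})$ for all $y<\delta_0$.
Let $t$ code the tuple with these $a,\vec{p},\vec{\delta}$, with $b_l=a$, and with $b_i=0$ for $i\neq l$.
Then $y\ep t\leftrightarrow y\ep a\land\sigma_l^*(y,\vec{p})$ for all $y$.
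\medskip

\noindent
{\bf Case 6}. Power set.
Write $x\subset^*a$ for $\forall y(y\ep x\to y\ep a)$.
Apply {\bf (twin)} to the formula
\[
\psi(x,y,a):\Leftrightarrow x\subset^*a\land y\ep x
\]
and a $\beta>a$, obtaining $\gamma>0$.
Let $x\subset^*a$.
If $x$ has no element, then $x\approx 0$.
Otherwise $\psi(x,y,a)$ holds for some $y<a$.
Take $x'<\gamma$ as in {\bf (twin)}.
Then $x'\subset^*a$, and $x,x'$ have the same elements among the points below $a$.
Therefore $x\approx x'$.
So every subset of $a$ is $\approx$ to a point below $\gamma$, and Lemma \ref{lem:basic}.\ref{lem:basic2} applies.

For $a=\lambda$ the parameter $a$ is definable, and {\bf (twin)} for $\beta=\lambda$ suffices.
\eprf

Lemmas \ref{lem:basic} and \ref{lem:interp} remain true if further predicates are added to the recursion.

\subsection{Finite boards}

We prove Theorem \ref{th:fin}, arguing in $\PRA$.
Herbrand's theorem is available there; see \cite{HP}.
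G\"odel's interpretation in $L$ shows that $\ZF$ and $\ZFC$ are equiconsistent and have the same $\Sigma^0_1$-theorems.

The implications from left to right follow from Corollary \ref{cor:prov}.\ref{cor:prov1}.
The existence of a standard $n$-approximation is a $\Sigma^0_1$-statement.
In the other cases the statement is primitive recursive by Proposition \ref{prp:bound},
so that a consistent theory which proves it is right about it.

For the converses we use the following observation.
An $n$-approximation for $\Gamma$ expands to a structure for the language of $\sfK_\Gamma$.
For $j<n$, the Skolem functions send arguments from $B_j$ to witnesses in $B_{j+1}$,
where $j$ is taken least for the given arguments.
Closed terms of depth at most $j$ then have values in $B_j$.
Hence the structure satisfies every instance of an axiom of $\sfK_\Gamma$ by closed terms of depth less than $n$.
\medskip

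\noindent
{\bf Parts \ref{th:fin1} and \ref{th:fin3}}.
Suppose that every game has $n$-approximations for all $n$.
By the observation and Herbrand's theorem, every $\sfK_\Gamma$ is consistent.
By Lemma \ref{lem:interp} and Corollary \ref{cor:code}.\ref{cor:code2},
each finite part of $\ZF$ is interpretable in some $\sfK_\Gamma$.
So $\ZF$ is consistent.
The same argument with $\sfK^{\omega}_\Gamma$ and $\sfK^-_\Gamma$ proves part \ref{th:fin3}.
\medskip

\noindent
{\bf Part \ref{th:fin2}}.
Let a $\Sigma^0_1$-sentence be provable in $\ZF$.
Write it in the form `for some $t>0$, the structure $(\{0,\ldots,t-1\},<,+,\cdot)$ satisfies $\vartheta$',
where $+$ and $\cdot$ are ternary relations.
Let $Z_0$ prove this sentence and the recursion equations for addition and multiplication on $\omega$.

Add to $\vec{\vphi}$ predicates $Add(t,x,y)$ and $Mul(t,x,y)$, intended to mean $x+y=t$ and $x\cdot y=t$ for $x,y<t$.
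Their recursions have the form required in Definition \ref{df:O}.
Indeed, for $x,y<t$ we have $x+y=t$ iff there is a last point $t'$ below $t$ and $x+(y-1)=t'$.
Likewise $x\cdot y=t$ iff $z+x=t$ for some $z<t$ with $z=x\cdot(y-1)$.
The cases of $+$ and $\cdot$ with an argument $0$ or $1$ are definable from $<$.
Add also a predicate $W(t,x)$ with defining formula $\vphi_W:=\vartheta$, in which $x$ is a dummy variable.

The points below $\lambda$ denote the natural numbers of the interpretation, by Case 3 of Lemma \ref{lem:interp}.
They do so without repetition, by Foundation.
By {\bf (min)}, $Add$ and $Mul$ agree on them with the operations of the interpretation.
So a finite part of $\sfO(\vec{\vphi})$ proves $\exists t<\lambda\,\exists x\,W(t,x)$.
For the corresponding game $\Gamma$, the theory $\sfK_\Gamma$ proves
\[
\exists t\exists x\,[x<t<1\land\la\vphi_W,x^+,t\ra\in S].
\]
By Herbrand's theorem and the observation, there is an $n$ such that
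in every $n$-approximation this statement has witnesses $t,x\in B_{n-1}$.

Take a standard $n$-approximation, and let $I=B_{n-1}\cap[0,1)$.
Since $I$ is an initial segment, moves from positions on $I$ stay on $I$.
So by {\bf (a1)} the restriction of $S$ to $I$ is a kernel on this finite order.
By (\ref{eq:truth}) and induction along $I$, the predicates $Add$, $Mul$ and $W$ have their intended meanings on $I$.
Hence the given sentence is true.
This proves Theorem \ref{th:fin}.

\subsection{Infinite boards}

Suppose that {\bf (rec)} holds on an ordinal $\alpha$, or on $Ord$, for the recursion of subsection \ref{subsec:sets}.
Define
\[
\pi(t)=\{\pi(y):E(t,y)\},\qquad M_\alpha=\{\pi(t):t<\alpha\}.
\]
By (\ref{eq:eq}) and induction, $x\approx y$ iff $\pi(x)=\pi(y)$, and $x\ep y$ iff $\pi(x)\in\pi(y)$.
Each $M_\alpha$ is transitive.
Induction also shows that the rank of $\pi(t)$ is at most $t$, and that it is at least $\beta$ if $H(t,\beta)$ holds.
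\medskip

\noindent
{\bf Proof of Theorem \ref{th:ord}}.
If $L_\alpha\models\ZFC$, apply Lemma \ref{lem:class} inside $L_\alpha$.
It yields a recurrent kernel on $\alpha\cup\{\infty\}$, and by uniqueness this is the true kernel.

Conversely, let $\alpha>\omega$ be recurrent for every game, and let $\sigma$ be an axiom of $\ZFC$.
Choose a finite $Z_0\subset\ZF$ which proves $\sigma^L$, the existence of ranks and the existence of every $L_\beta$.
On $\alpha$ the equations {\bf (rec)} have a unique solution.
By Corollary \ref{cor:code}.\ref{cor:code1} it satisfies all of $\sfO(\vec{\vphi})$.
So $M_\alpha\models Z_0$ by Lemma \ref{lem:interp}.
By Lemma \ref{lem:basic}.\ref{lem:basic3} and the bounds on ranks, the ordinals of $M_\alpha$ are exactly those below $\alpha$.
Hence $L^{M_\alpha}=L_\alpha$, and $L_\alpha\models\sigma$.
\eprf

\noindent
{\bf Proof of Theorem \ref{th:inf}}.
For a given game, the conditions in parts \ref{th:inf1}, \ref{th:inf2} and \ref{th:inf3}
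are $\Sigma^1_1$, $\Sigma_1$ and $\Sigma_2$, respectively, by Proposition \ref{prp:kernel}.
By Corollary \ref{cor:prov}.\ref{cor:prov2}, $\ZFC$ proves each of them for each game.
For part \ref{th:inf1}, take a countable elementary substructure of the board and its kernel that includes $\omega+1$.
This gives the implications from left to right.
We turn to the converses.
\medskip

\noindent
{\bf Parts \ref{th:inf1} and \ref{th:inf2}}.
Let $\sigma$ be a $\Sigma^1_1$- or $\Sigma_1$-sentence provable in $\ZFC$.
Then $\ZF$ proves $\sigma^L$, and hence $\sigma$.
Let $Z_0$ be a finite part of $\ZF$ that proves $\sigma$.
Lemma \ref{lem:interp} and Corollary \ref{cor:code}.\ref{cor:code1} give a game
such that any recurrent kernel with a limit point below $\infty$ yields a model of $Z_0$.
In part \ref{th:inf1} the predecessors of $\lambda$ have order type $\omega$, so this is an $\omega$-model.
In part \ref{th:inf2} it is isomorphic to the transitive set $M_\alpha$.
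In either case $\sigma$ is true by upward absoluteness.
\medskip

\noindent
{\bf Part \ref{th:inf3}}.
Let $\theta$ be a $\Delta_0$-formula, and suppose that $\ZFC+(V=L)$ proves $\exists u\forall v\,\theta(u,v,n)$ for a number $n$.
Write $\exists v\in L\,\lnot\theta(u,v,n)$ as $\exists w\,\rho(u,n,w)$ with $\rho\in\Delta_0$.
Then $\ZF$ proves $\exists u\lnot\exists w\,\rho(u,n,w)$.
Let $Z_0$ be a finite part of $\ZF$ that proves this.

The existence of ranks and of the sets $L_\beta$ follows from a fixed finite set $F$ of axioms of $\KP\omega$; see \cite{Barwise}.
Put the Separation axioms of $F$ into $Z_0$.
Let $M=\{\pi(t):t\in Ord\}$ be the transitive class obtained by solving the recursion on $Ord$.

We claim that $M=V$.
The predicates $C,E,Q,H$ are $\Delta_1$ on $Ord$.
So the proof of Lemma \ref{lem:basic} needs only Foundation and $\Sigma$-Collection.
The same is true of Cases 2 and 3 of Lemma \ref{lem:interp}, and of Case 4 for $\Delta_0$-formulas.
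In Case 5 a $\Delta_0$-formula allows the choice $\delta_1=\cdots=\delta_h=\delta_0$, because $M_{\delta_0}$ is transitive.
The Foundation schema holds in every transitive class.
Thus $M\models F$.
By Lemma \ref{lem:basic}.\ref{lem:basic3}, $M$ has elements of arbitrarily large rank.
So it contains every ordinal and every $L_\beta$.
The claim follows from $V=L$.

Add to the recursion a predicate $W(t,y,y')$ with defining formula
\[
\vphi_W(y,y'):\Leftrightarrow\exists w\,\rho^*(y,y',w).
\]
For $y,y'<t$ it holds iff $\rho(\pi(y),\pi(y'),w)$ for some $w\in M_t$.
Take the game given by Lemma \ref{lem:interp} and Corollary \ref{cor:code}.\ref{cor:code1} for $Z_0$ and this recursion.
Add to it one state $q$ of arity $3$.
The moves from $(q,x,y,y')$ lead to the positions $\la\vphi_W,(y,y')^+,t\ra$ with $y,y'<t<x$.
They lower the tokens, and they do not affect the outcomes at the old states.
Call the resulting game $\Gamma$.
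The player to move wins at $(q,x,y,y')$ iff $W(t,y,y')$ holds for some $t<x$.

Let $\alpha>\omega$ be $\Gamma$-recurrent and $\Gamma$-stable.
Then $M_\alpha\models Z_0$.
So there are $y,y'<\alpha$ with $\pi(y')=n$ such that no $w\in M_\alpha$ satisfies $\rho(\pi(y),n,w)$.
Hence $(q,x,y,y')$ is lost for every $x<\alpha$.
By stability it is lost for every ordinal $x$.
Since $M=V$, no set $w$ satisfies $\rho(\pi(y),n,w)$.
As $V=L$, this means that $\forall v\,\theta(\pi(y),v,n)$ holds.
\eprf

\end{document}
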